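\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{shrinking}[theorem]{Shrinking lemma}
\newtheorem{shortcut}[theorem]{Shortcut lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{A short proof of the Panov--Petrunin\\ theorems on ramifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
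\maketitle

\begin{abstract}
Panov and Petrunin proved, in four cases, that the universal cover of $\RR^m$ branched along the rotation axes of a discrete group is $\CAT(0)$.
They reached the same conclusion for non-negatively curved polyhedral metrics on $\CP^2$ that are singular along complex lines.

We give a shorter proof of both results.
The hard step concerns closed geodesics in a $3$-sphere ramified along Hopf circles; we reduce it to the intermediate value theorem.
\end{abstract}

\section{Introduction}

Let $A$ be a closed subset with connected complement in a length space $X$.
Lift the length metric of $X\setminus A$ to the universal cover and pass to the completion.
The result is the \emph{ramification} $\Ram_AX$.
Panov and Petrunin \cite{PP} showed that ramifications are $\CAT(0)$ in two settings; we reprove both theorems in full.

\parbf{Group actions.}
Let $\Gamma$ be a properly discontinuous group of orientation-preserving isometries of $\RR^m$.
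A \emph{hyperline} of $\Gamma$ is a plane of codimension $2$ fixed pointwise by a non-trivial element.
Denote by $A_\Gamma$ the union of these hyperlines, by $\tilde W_\Gamma$ the universal cover of $\RR^m\setminus A_\Gamma$, and by $\Ram_\Gamma$ its completion.

\begin{theorem}[{\cite[Theorem 1.2]{PP}}]\label{main}
Assume that one of the following holds.
\begin{itemize}
\item[$(\mathrm R^+)$] $\Gamma$ consists of the orientation-preserving elements of a reflection group.
\item[$(\ZZ_2)$] $\Gamma\cong\ZZ_2^k$.
\item[$(\RR^3)$] $m\le 3$.
\item[$(\CC^2)$] $m=4$ and $\Gamma$ preserves a complex structure.
\end{itemize}
Then $\Ram_\Gamma$ is $\CAT(0)$, and $\tilde W_\Gamma\hookrightarrow\Ram_\Gamma$ is a homotopy equivalence.
\end{theorem}

The \emph{ramification conjecture} of \cite{PP}, which extends a conjecture of Allcock \cite{allcock}, predicts the same for every $\Gamma$.
For recent progress on the braid arrangements, where it is still unsettled, see \cite{PP26}.

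\parbf{Line arrangements.}
The second setting is the following.

\begin{theorem}[{\cite[Theorem 11.1]{PP}}]\label{lines}
Let $\mathcal P$ be $\CP^2$ with a non-negatively curved polyhedral metric whose singular locus $A$ is an arrangement of complex lines.
Then $\Ram_A\mathcal P$ is $\CAT(0)$, and the inclusion of the universal cover of $\mathcal P\setminus A$ in it is a homotopy equivalence.
\end{theorem}

It applies to the arrangements considered by Hirzebruch \cite{hirzebruch}.

\begin{corollary}[{\cite[Theorem 1.5]{PP}}]\label{hirz}
If each of $3n$ lines in $\CP^2$ meets the others in exactly $n+1$ points, then the complement of these lines is aspherical.
\end{corollary}

\parbf{About the proof.}
The case $(\CC^2)$ and Theorem~\ref{lines} have the same core.
One is given a three-dimensional spherical space $\Sigma$, fibered by geodesic lines over a surface $\Lambda$, and has to rule out closed geodesics shorter than $2\pi$.
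Three Hopf circles were treated by Charney and Davis \cite{CD}; the general argument goes back to Panov \cite{P2}.
It computes the geodesic curvature of the projection to $\Lambda$, proves by the Gauss--Bonnet formula that the projection meets itself, and estimates the lengths of the two resulting loops.
The estimate comes from a comparison theorem of Alexander and Bishop in \cite{P2}, and from a spherical version of the Pestov--Ionin theorem in \cite{PP}.

From these papers we keep the projection to $\Lambda$, the distinction between simple and non-simple projections, the relation between holonomy and area, and the description of $\Lambda$ as a tree of convex tiles.
The rest is replaced by one observation.
A path in $\Lambda$ with both ends in one tile can be shrunk to a chord; meanwhile the end of its horizontal lift sweeps an interval in the fiber.
A suitable point of this interval yields a path that is too short, whether the projection is simple or not.
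We need neither the curvature of the projection nor any comparison theorem for curves.

The elementary Lemma~\ref{tiles} and its use in the cases $(\mathrm R^+)$ and $(\ZZ_2)$ are taken from \cite{PP}; we include the proofs.
For the passage from local to global we use the ordinary Cartan--Hadamard theorem and a theorem of McCord, in place of the orbi-space version and Allcock's lemma.
The converse criterion in \cite[Theorem 8.1]{PP} and the analysis of multiple fibers are not needed, and we do not reprove them.

\section{Preliminaries}

\parbf{Good pairs.}
In every pair $(X,A)$ below, $X$ is a complete connected polyhedral manifold and $A$ is a subcomplex of codimension at least $2$.
Call the pair \emph{good} if $\Ram_AX$ is $\CAT(0)$ and $X\setminus A$ is aspherical.
Then the universal cover of $X\setminus A$ and its completion are both contractible, so the inclusion is a homotopy equivalence.
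Thus Theorems \ref{main} and \ref{lines} say that certain pairs are good.

If $(X_1,A_1)$ and $(X_2,A_2)$ are good, then so is their \emph{product}
\[(X_1\times X_2,\ A_1\times X_2\cup X_1\times A_2).\]
A flat two-dimensional cone with its tip is a good pair, since its ramification is the cone over $\RR$.

\parbf{Curvature bounds.}
We use four standard results from \cite{BH}.
\begin{itemize}
\item \emph{Cartan--Hadamard theorem} (II.4.1). A complete, simply connected, locally $\CAT(0)$ length space is $\CAT(0)$.
\item \emph{Reshetnyak's theorem} (II.11.1). Gluing two $\CAT(0)$ spaces along isometric complete convex subsets gives a $\CAT(0)$ space, in which both pieces are convex.
\item \emph{Berestovskii's theorem} (II.3.14). The Euclidean cone over a $\CAT(1)$ space is $\CAT(0)$.
\item \emph{Gromov's criterion} (II.5.4). A spherical polyhedral space with finitely many shapes of simplices is $\CAT(1)$ if its vertex links are $\CAT(1)$ and it contains no isometrically embedded circle of length less than $2\pi$.
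\end{itemize}

\parbf{Tilings.}
A \emph{tiling} is a locally finite face-to-face subdivision into convex polyhedra, called \emph{tiles}.
Faces may be subdivided, so angles equal to $\pi$ are allowed.
A spherical tile is a convex polygon in a closed hemisphere, each edge of which is a shortest path; it may be the whole hemisphere.

Let $A$ be the codimension-$2$ skeleton of a tiling of $X$.
Then $X\setminus A$ is homotopy equivalent to the dual graph, which has a node for each tile and an edge for each facet.
The universal cover of this graph is a tree.
Take a copy of the corresponding tile for each of its nodes, and glue the copies along facets as its edges prescribe.
We call the result the \emph{tree of tiles}.
Deleting the faces of codimension $2$ does not change distances and leaves the universal cover of $X\setminus A$.
So $\Ram_AX$ is the completion of the tree of tiles.
If $X$ is compact, the tree of tiles has finitely many shapes and is already complete.

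\begin{lemma}[{\cite[Proposition 4.1]{PP}}]\label{tiles}
If $A$ is the codimension-$2$ skeleton of a tiling of $\RR^m$, then $(\RR^m,A)$ is good.
\end{lemma}

\begin{proof}
By Reshetnyak's theorem, the tiles of any finite subtree form a $\CAT(0)$ space, which is convex in the space formed by any larger finite subtree.
Hence the comparison holds in the tree of tiles and in its completion.
The complement of $A$ is aspherical, as any graph is.
\end{proof}

\begin{lemma}\label{balanced}
Let $\Xi$ be a non-empty finite subset of a round $2$-sphere, with barycenter at the center of the sphere.
Then $\Xi$ is the vertex set of a tiling.
\end{lemma}

\begin{proof}
If $\Xi$ lies on a great circle, it cuts this circle into arcs no longer than a half-circle; take the two hemispheres as tiles.
Otherwise the center is interior to the convex hull of $\Xi$; project the faces of the hull radially to the sphere.
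\end{proof}

\parbf{From local to global.}
Denote by $(K_x,A_x)$ the tangent cone of $(X,A)$ at a point $x$.

\begin{lemma}\label{global}
Let $X$ be a Euclidean polyhedral manifold.
Suppose that for each $x\in X$ the pair $(K_x,A_x)$ is good, and the map
$\pi_1(B(x,r)\setminus A)\to\pi_1(X\setminus A)$
is injective for small $r$.
Then $(X,A)$ is good.
\end{lemma}

\begin{proof}
Let $\tilde W$ be the universal cover of $X\setminus A$.
By injectivity, each component of the preimage of $B(x,r)\setminus A$ in $\tilde W$ is a universal cover of $B(x,r)\setminus A$.
Therefore a small open ball $B$ about a point of $\Ram_AX$ over $x$ is isometric to a ball about the tip of $\Ram_{A_x}K_x$, and $B\cap\tilde W$ is homeomorphic to the universal cover of $K_x\setminus A_x$.
So $B$ is $\CAT(0)$, and both $B$ and $B\cap\tilde W$ are contractible.

By McCord's theorem \cite[Theorem 6]{mccord}, a map is a weak homotopy equivalence if it is one over every member of a base of the topology of the target.
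Hence $\tilde W\hookrightarrow\Ram_AX$ is a weak homotopy equivalence; in particular, $\Ram_AX$ is simply connected.
By the Cartan--Hadamard theorem it is $\CAT(0)$, and so contractible.
It follows that all homotopy groups of $\tilde W$ vanish.
\end{proof}

\begin{corollary}\label{finite}
If $(\RR^m,A_{\Gamma_x})$ is good for the stabilizer $\Gamma_x$ of every point $x$, then $(\RR^m,A_\Gamma)$ is good.
\end{corollary}

\begin{proof}
The tangent cone of $(\RR^m,A_\Gamma)$ at $x$ is $(\RR^m,A_{\Gamma_x})$.
For small $r$ the composition
\[B(x,r)\setminus A_\Gamma\hookrightarrow\RR^m\setminus A_\Gamma\hookrightarrow\RR^m\setminus A_{\Gamma_x}\]
is a homotopy equivalence, so the first map is injective on $\pi_1$.
\end{proof}

\section{Cases $(\mathrm R^+)$, $(\ZZ_2)$ and $(\RR^3)$}

\begin{proof}[Proof of Theorem \ref{main}; case $(\mathrm R^+)$]
The mirrors of the reflection group cut $\RR^m$ into chambers, which form a tiling.
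Two intersecting mirrors meet in a hyperline of $\Gamma$, the axis of the product of the two reflections.
Conversely, the stabilizer of a point in a reflection group is generated by the reflections that fix this point; so each point of $A_\Gamma$ lies on at least two mirrors.
Thus $A_\Gamma$ is the codimension-$2$ skeleton, and Lemma~\ref{tiles} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}; case $(\ZZ_2)$]
In suitable orthonormal coordinates $\Gamma$ acts by sign changes.
Its hyperlines are the planes $x_i=x_j=0$ for which the change of exactly these two signs belongs to $\Gamma$.
If the pairs $\{i,j\}$ and $\{j,k\}$ have this property and $i\ne k$, then so does $\{i,k\}$.
So the coordinates split into blocks, and $(\RR^m,A_\Gamma)$ is the product of the pairs $(\RR^d,A)$, where $d$ is the size of a block and $A$ is the codimension-$2$ skeleton of the tiling by orthants.
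Each factor is good by Lemma~\ref{tiles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}; case $(\RR^3)$]
By Corollary~\ref{finite}, we may assume that $\Gamma$ is finite and fixes the origin.
We may also assume that $A_\Gamma\ne\emptyset$.
If $m=2$, then $A_\Gamma$ is a point and the pair is good.
If $m=3$, then $A_\Gamma\cap\Sph^2$ is centrally symmetric, so by Lemma~\ref{balanced} it is the vertex set of a tiling of $\Sph^2$.
Apply Lemma~\ref{tiles} to the cones over its tiles.
\end{proof}

\section{3-spaces fibered by geodesics}

This section contains the new argument.

\begin{definition}
A \emph{Hopf space} is a closed three-dimensional spherical polyhedral manifold $M$ with an isometric flow $p\mapsto p+t$ such that
\begin{itemize}
\item the flow factors through a free circle action;
\item near each regular point it is isometric to the Hopf flow $z\mapsto e^{it}z$ on the unit sphere $\Sph^3\subset\CC^2$.
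\end{itemize}
\end{definition}

The orbit space $S$ of a Hopf space is a surface of curvature $4$ with finitely many cone points, which correspond to the singular fibers of $M\to S$.

\begin{theorem}\label{core}
Let $M\to S$ be a Hopf space.
Suppose that $S$ has a tiling whose vertex set $\Xi$ contains all the cone points, and let $\Theta$ be the union of the fibers over $\Xi$.
Then $\Ram_\Theta M$ is $\CAT(1)$.
\end{theorem}

We fix the notation first, and then prove two lemmas.

\parbf{The bundle.}
Let $\Lambda=\Ram_\Xi S$; it is a tree of tiles, and so it is contractible.
Pull the circle bundle back to $\Lambda$ and unwrap its fibers.
We get a principal $\RR$-bundle $\Sigma\to\Lambda$, whose projection will be denoted by a bar.
Away from the vertices of $\Lambda$, it is a simply connected cover of $M\setminus\Theta$.
Lifting a triangulation of $M$ turns $\Sigma$ into a spherical polyhedral space with finitely many shapes; hence $\Sigma$ is complete and $\Sigma=\Ram_\Theta M$.
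Each link in $\Sigma$ is either $\Sph^2$ or the spherical suspension over $\RR$; both are $\CAT(1)$.

Over each tile, $\Sigma$ is a piece of the Hopf fibration with unwrapped fibers.
So, for the $1$-form $\omega$ dual to the velocity of the flow and a suitable orientation of $\Lambda$,
\[g_\Sigma=g_\Lambda+\omega^2,\qquad d\omega=2\cdot(\text{area form of }\Lambda).\]

Since the universal cover of $M\setminus\Theta$ is simply connected, it admits a local isometry to $\Sph^3$ that takes the flow to the Hopf flow.
It extends to a length-preserving map
\[\dev\colon\Sigma\to\Sph^3,\qquad \dev(p+t)=e^{it}\dev(p).\]
In particular,
\begin{equation}\label{antipode}
\dist(p,\,p\pm\pi)\ge\pi\quad\text{for any }p\in\Sigma.
\end{equation}

\parbf{Paths.}
All paths in $\Lambda$ will consist of finitely many circular arcs, each lying in a tile; geodesic segments count as arcs.
Projections of geodesics of $\Sigma$ are of this type.
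The length of a path $\alpha$ is denoted by $|\alpha|$.

Define the \emph{rise} of a path $\alpha$ in $\Sigma$ as $v(\alpha)=\int_\alpha\omega$.
The end of $\alpha$ is obtained from the end of the horizontal lift of $\bar\alpha$, with the same starting point, by adding $v(\alpha)$.
The speed of $\alpha$ is the norm of the plane vector $(|\bar\alpha'|,\omega(\alpha'))$.
Therefore
\begin{equation}\label{pyth}
|\alpha|^2\ge|\bar\alpha|^2+v(\alpha)^2,
\end{equation}
with equality if and only if the \emph{slope} $\omega(\alpha')/|\alpha'|$ is constant.
Every path in $\Lambda$ has a lift of constant slope with any given starting point and any given rise.
It follows that shortest paths in $\Sigma$ have constant slope.

Let $\beta$ be a path in $\Lambda$ with both ends in a tile $Q$.
A \emph{chord} of $\beta$ is a shortest path $\sigma$ in $Q$ with the same ends.
Lift $\sigma$ and $\beta$ horizontally from one point.
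If the first lift ends at $e$, then the second ends at $e+h$ for some $h\in\RR$; we call $h$ the \emph{holonomy} of $\beta$ relative to $\sigma$.

\begin{shrinking}\label{shrink}
Let $\beta$ be a path in $\Lambda$ with both ends in a tile $Q$, and let $\sigma$ be its chord.
Then $\beta$ can be deformed into $\sigma$ with fixed ends, so that the length never exceeds $|\beta|$ and the holonomy varies continuously.
\end{shrinking}

\begin{proof}
Suppose first that $\beta\colon[0,1]\to Q$.
As $u$ runs from $0$ to $1$, replace $\beta|_{[0,u]}$ by the shortest path in $Q$ from $\beta(0)$ to $\beta(u)$.
This shortest path is unique and moves continuously, except at the finitely many moments when $\beta(u)$ is antipodal to $\beta(0)$.
At such a moment the shortest paths in $Q$ form a connected family of half-circles.
We pause and turn through this family from the left limit to the right limit, or to $\sigma$ if $u=1$.

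In general, write $\beta=\beta_0\beta_1\cdots\beta_n$, where $\beta_i$ lies in a tile $Q_i$ and $Q_0=Q_n=Q$.
Allowing constant pieces, we can assume that consecutive tiles are adjacent in the tree and that $\beta$ passes between them through their common edge.
If $n>0$, choose $Q_i$ farthest from $Q$ in the tree.
Then $Q_{i-1}=Q_{i+1}$, and both ends of $\beta_i$ lie on the edge shared by this tile and $Q_i$.
Shrink $\beta_i$ into that edge, as above.
This decreases $n$ by $2$, and we finish by induction.
\end{proof}

\begin{shortcut}\label{short}
Let $\alpha$ be a path in $\Sigma$ from $p$ to $q$ with rise $v$.
Suppose that both ends of $\bar\alpha$ lie in one tile, and let $h$ be its holonomy relative to a chord.
Then for any $h'$ between $0$ and $h$ and any $v'\in\RR$,
\[\dist\bigl(p,\ q+(h'-h)+(v'-v)\bigr)^2\le|\bar\alpha|^2+v'^2.\]
\end{shortcut}

\begin{proof}
While $\bar\alpha$ shrinks to the chord, its holonomy changes continuously from $h$ to $0$.
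So some path $\beta$ with the same ends has holonomy $h'$ and $|\beta|\le|\bar\alpha|$.
Lift $\beta$ from $p$ with constant slope and rise $v'$.
The lift ends at the required point, and its squared length is $|\beta|^2+v'^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Gromov's criterion, it suffices to exclude an isometrically embedded circle $\gamma\subset\Sigma$ of length less than $2\pi$.
Any two points of $\gamma$ are joined by an arc of $\gamma$ that is a shortest path, of length less than $\pi$.
In particular, the slope of $\gamma$ is constant.
We consider two cases.

\parit{Case 1: $\bar\gamma$ is not simple.}
Then $\gamma$ contains distinct points $p$ and $p+t$.
Let $\alpha$ be a shortest arc from the first to the second.
Its projection is a loop, so the chord is a point, and $t=h+v$, where $h$ is the holonomy and $v$ is the rise.

Suppose $|t|\ge\pi$.
Apply the shortcut lemma with $h'=\lambda h$ and $v'=\lambda v$, where $\lambda=\pi/|t|$.
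Together with (\ref{pyth}), it gives $\dist(p,\,p+\lambda t)\le|\alpha|<\pi$, which contradicts (\ref{antipode}).

So $|t|<\pi$.
The fiber joins $p$ to $p+t$, hence $|\alpha|\le|t|$.
Thus $\dev\circ\alpha$ is a path of length at most $|t|$ from a point $z\in\Sph^3$ to $e^{it}z$.
The only such path is the arc of the Hopf circle.
Therefore $\alpha$ has slope $\pm1$, and so does $\gamma$.
But then $\gamma$ runs monotonically along a fiber, which is a line; so it cannot close up.

\parit{Case 2: $\bar\gamma$ is simple.}
It lies in the union of the tiles of a finite subtree.
This union is a disk with all vertices on its boundary.
Hence $\bar\gamma$ bounds a disk $D$ with no vertices in its interior.
Orient $\bar\gamma$ as the boundary of $D$.
By Stokes' formula,
\[v(\gamma)=2\area D>0,\]
so the slope of $\gamma$ is positive.

Cut $D$ into two disks by a geodesic segment $\sigma$ that lies in one tile.
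If the interior of $D$ meets an edge, take a component of their intersection; otherwise $D$ lies in one tile, and any geodesic crosscut will do.
The ends of $\sigma$ divide $\gamma$ into two arcs.
One of them, say $\alpha$, is a shortest path; let it run from $p$ to $q$.
Then $\sigma$ is a chord of $\bar\alpha$, and together they bound a disk $D'\subset D$.

Let $v$ be the rise of $\alpha$ and $h$ the holonomy of $\bar\alpha$.
We know that $v>0$.
Consider the closed curve that follows the horizontal lift of $\bar\alpha$, moves along the fiber by $-h$, and returns horizontally over $\sigma$.
Stokes' formula for this curve gives
\[h=-2\area D'<0.\]
Set $\varepsilon=\min\{v,-h\}>0$, and apply the shortcut lemma with $h'=h+\varepsilon$ and $v'=v-\varepsilon$.
We get
\[\dist(p,q)^2\le|\bar\alpha|^2+(v-\varepsilon)^2<|\bar\alpha|^2+v^2=|\alpha|^2,\]
a contradiction.
\end{proof}

\begin{corollary}\label{cone}
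Under the assumptions of Theorem~\ref{core}, the Euclidean cones over $M$ and $\Theta$ form a good pair.
\end{corollary}

\begin{proof}
The ramification of this pair is the cone over $\Ram_\Theta M$, so it is $\CAT(0)$ by Berestovskii's theorem.
The complement is homotopy equivalent to a circle bundle over the punctured surface $S\setminus\Xi$, so it is aspherical.
\end{proof}

\section{Case $(\CC^2)$}

\begin{proof}[Proof of Theorem \ref{main}; case $(\CC^2)$]
By Corollary~\ref{finite}, we may assume that $\Gamma$ is a finite subgroup of $\mathrm U(2)$.%
\footnote{If the invariant complex structure at the fixed point is not orthogonal, replace it by the orthogonal factor of its polar decomposition.}
Its hyperlines are complex lines through the origin.
They form a $\Gamma$-invariant finite subset $\Xi$ of the round sphere $\CP^1$, on which $\Gamma$ acts by rotations.
We may assume that $\Xi\ne\emptyset$.

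If the barycenter of $\Xi$ is the center of the sphere, then Lemma~\ref{balanced} provides a tiling with vertex set $\Xi$.
It remains to apply Corollary~\ref{cone} to the Hopf fibration $\Sph^3\to\CP^1$.

Otherwise the barycenter determines a fixed point of $\Gamma$ in $\CP^1$.
Then $\Gamma$ is diagonal in a unitary basis, and its hyperlines are among the two coordinate axes.
So $(\CC^2,A_\Gamma)$ is a product of two good pairs, each of the form $(\CC,\{0\})$ or $(\CC,\emptyset)$.
\end{proof}

\section{Line arrangements}

We need two more published results.
The first is the local description of the metric $\mathcal P$ in Theorem~\ref{lines}, which is also the starting point in \cite{PP}.
By Cheeger's vanishing theorem, $\mathcal P$ is polyhedral K\"ahler \cite[Proposition 2.3]{P1}.
Panov's classification \cite[Theorems 1.5, 1.7 and 1.8]{P1} then describes the tangent cone $(K_x,A_x)$ at a point lying on exactly $k$ lines.
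\begin{enumerate}
\item[(a)] If $k\le2$, it is a product of two pairs, each of which is either a two-dimensional cone with its tip or $(\RR^2,\emptyset)$.
\item[(b)] If $k\ge3$, it is the cone over a Hopf space with its singular fibers.
The base $S$ is a sphere with $k$ cone points, all of angle less than $2\pi$.
\end{enumerate}

The second is Alexandrov's embedding theorem \cite[Chapter XII]{alexandrov}; see also \cite[Theorem 3.9]{IPW}.
It states that a $2$-sphere of curvature $1$ with cone points of angles less than $2\pi$ is isometric to the surface of a convex polyhedron in $\Sph^3$, possibly a doubly covered polygon.
It replaces Zalgaller's theorem and the Voronoi construction used in \cite{PP}.

\begin{proof}[Proof of Theorem \ref{lines}]
We check the assumptions of Lemma~\ref{global}.
In case (a), the tangent cone is a product of good pairs.
In case (b), apply Alexandrov's theorem to $S$ rescaled by $2$.
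The faces of the polyhedron give a tiling of $S$ whose vertices are the cone points.
So the tangent cone is good by Corollary~\ref{cone}.

It remains to check injectivity at a point $x\in A$.
By (a), each line of the arrangement is a polyhedral sphere that is flat away from its intersections with the other lines.
By the Gauss--Bonnet formula, it has at least three such intersection points.
Hence some line misses $x$; identify its complement with $\CC^2$ so that $x$ is the origin.
Let $L$ be the union of the lines of the arrangement through $x$.
For a small round ball $B\subset\CC^2$ centered at $x$, the composition
\[B\setminus A\hookrightarrow\mathcal P\setminus A\hookrightarrow\CC^2\setminus L\]
is a homotopy equivalence, so the first map is injective on $\pi_1$.
Now choose $r'<r$ and $B$ so that $B(x,r')\subset B\subset B(x,r)$, where $B(x,r)$ is a conical ball of $\mathcal P$.
The inclusion $B(x,r')\setminus A\hookrightarrow B(x,r)\setminus A$ is a homotopy equivalence.
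Therefore $\pi_1(B(x,r')\setminus A)$ injects into $\pi_1(B\setminus A)$, and so into $\pi_1(\mathcal P\setminus A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hirz}]
The lines are not concurrent, since $n+1>1$.
If $n=1$, the complement is $(\CC\setminus\{0\})^2$.
If $n\ge2$, no point lies on $2n$ of the lines; otherwise a line missing this point would meet the others in at least $2n>n+1$ points.
By \cite[Corollary 7.8]{P1}, such an arrangement is the singular locus of a non-negatively curved polyhedral metric on $\CP^2$.
So Theorem~\ref{lines} applies.
\end{proof}

\end{document}
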